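\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dv}{div}

\title[Sharp quantitative Faber--Krahn inequalities]
{Sharp Quantitative Faber--Krahn Inequalities\\ by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorem of Allen, Kriventsov and Neumayer for the Faber--Krahn inequality on the round sphere, Euclidean space and hyperbolic space: every bounded open set $\Om$ satisfies
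\[
\lambda_1(\Om)-\lambda_1(B)\gtrsim |\Om\Delta B|^2+\int|u_\Om-u_B|^2
\]
for some geodesic ball $B$ of the same volume, where $u_\Om$ and $u_B$ are the normalized first eigenfunctions. The proof rests on a mean value inequality and on an exact identity for the deficit that holds with no assumption on $\pa\Om$. It uses no selection principle, free boundary regularity, shape derivatives, Kohler-Jobin inequality or quantitative isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the round sphere, Euclidean space or hyperbolic space, of dimension $n\geq2$. A bounded open set $\Om\subset M$ has first Dirichlet eigenvalue
\[
\lambda_1(\Om)=\min\Big\{\int_\Om|\na u|^2\ :\ u\in H^1_0(\Om),\ \int_\Om u^2=1\Big\}.
\]
We write $u_\Om$ for any nonnegative minimizer, extended by zero to $M$. It is smooth in $\Om$, where it solves $-\Delta u_\Om=\lambda_1(\Om)u_\Om$. The \emph{Faber--Krahn inequality} says that $\lambda_1(\Om)\geq\lambda_1(B)$ if $B$ is a geodesic ball with $|B|=|\Om|$.

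The stability problem asks how the deficit $\lambda_1(\Om)-\lambda_1(B)$ controls the distance from $\Om$ to a ball. The following answer is \cite[Theorem 1.1]{AKN}, and the purpose of this paper is to prove it by elementary means.

\begin{theorem}[Allen--Kriventsov--Neumayer]\label{t:main}
Let $0<v<|M|$. There is $c=c(n,v)>0$ such that every bounded open set $\Om\subset M$ of volume $v$ satisfies
\begin{equation}\label{e:main}
\lambda_1(\Om)-\lambda_1(B)\geq c\inf_{x\in M}\Big(|\Om\Delta B(x)|^2+\int_M|u_\Om-u_{B(x)}|^2\Big),
\end{equation}
where $B(x)$ is the geodesic ball of volume $v$ centered at $x$, and $B$ is any such ball.
\end{theorem}

Neither exponent can be lowered \cite{AKN}. On the sphere, the eigenfunction term is the input for the quantitative Alt--Caffarelli--Friedman monotonicity formula of \cite{AKN}. We do not revisit that application.

The first stability estimates in $\R^n$, for convex or simply connected planar sets, are due to Melas \cite{Melas} and to Hansen and Nadirashvili \cite{HN}. For general sets, Fusco, Maggi and Pratelli \cite{FMP} controlled the fourth power of the asymmetry $\inf_x|\Om\Delta B(x)|$. Brasco, De Philippis and Velichkov \cite{BDV} reached the square by combining the selection principle of Cicalese and Leonardi \cite{CL} with the regularity theory of Alt and Caffarelli \cite{AC}. The proof of Theorem~\ref{t:main} in \cite{AKN} follows the same scheme. It consists of a second order expansion for $C^{2,\alpha}$ perturbations of a ball, a regularity theory for critically perturbed free boundary problems developed in the separate paper \cite{AKN1}, and the Kohler-Jobin inequality on space forms. For resolvents and higher eigenfunctions in $\R^n$, see \cite{AKN2}.

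Recently Guerra, Machado and Ramos \cite{GMR} proved the Euclidean asymmetry estimate of \cite{BDV} without a selection principle, and with a computable constant. They differentiate the asymmetry of the level sets of the torsion function and bound the derivative by the strong quantitative isoperimetric inequality of Fusco and Julin \cite{FJ}, in a local form due to Hensel and Laux \cite{HL}. A nonsharp estimate, a truncation argument and the Kohler-Jobin inequality complete their proof. Their method has since been adapted to the fractional Laplacian \cite{GNR}. The argument below needs none of these tools, and it gives both terms of \eqref{e:main} in all three geometries at once.

\subsection{Proof of the main theorem}
We work with the eigenfunction rather than with the boundary of $\Om$. There are two steps.

\emph{Step (1): local stability.} Suppose that $u\in H^1_0(\Om)$ is close to $u_B$. The difference $w=u-u_B$ cannot be treated by a Taylor expansion in $H^1$, since $|\na w|$ is of order one on $B\sm\Om$ near $\pa B$. We therefore fix a slightly smaller concentric ball $B_\rho$. Inside $B_\rho$ we expand the energy, and obtain a quadratic form in $w$. Outside $B_\rho$ we add a divergence and the volume constraint, and complete a square. What is left there is \emph{pointwise} nonnegative, and bounds both $w^2$ and the distance to $\pa B$ on $\Om\Delta B$. The only negative term is a multiple of the volume of the holes $B_\rho\sm\Om$, which is of higher order by the Sobolev inequality.

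\emph{Step (2): reduction to Step (1).} If the deficit is small, rearrangement shows that $u_\Om$ almost reaches the value $\max u_B$ at some point. A mean value inequality at that point then shows that $u_\Om$ is close to the eigenfunction of the ball centered there. Finally, we move the center and multiply $u_\Om$ by a constant to remove the spherical harmonics of degree $0$ and $1$ from $w$ on $\pa B_\rho$. This makes the quadratic form of Step (1) coercive.

Several of the ideas have precedents. The division into a qualitative step and an expansion about a well chosen optimizer is that of Bianchi and Egnell \cite{BE}. Completing a square with the help of a Riccati expression goes back to Legendre and Jacobi. Step (1) is a calibration, in the sense of \cite{ABD}, for a functional of Alt--Caffarelli type. Its closest relative known to us is the quantitative calibration of Hensel and Laux \cite{HL} for the perimeter. Our quadratic form is a perturbation of the second variation, whose spectral gap was proved by an ODE comparison in \cite[Section 3.1]{AKN}; we prove the version we need directly. The weighted asymmetry in \eqref{e:weighted} is a truncated form of the one used in \cite{BDV}.

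Step (1) is carried out in Section~\ref{s:local} and Step (2) in Section~\ref{s:global}.

\subsection{Notation and standard facts}
Constants $c,C>0$ depend only on $n$ and $v$ unless we say otherwise, and $\|\cdot\|$ is the norm of $L^2(M)$. We use polar coordinates $(r,\theta)\in(0,r_M)\times S^{n-1}$ about a pole $x_0$, where $r_M=\pi$ on the sphere and $r_M=\infty$ otherwise. The metric is $dr^2+s(r)^2d\theta^2$, with $s(r)=\sin r$, $r$ or $\sinh r$. If $h=(n-1)s'/s$, then in all three cases
\[
\dv(F\pa_r)=\pa_rF+hF,\qquad h'=-\frac{n-1}{s^2}.
\]
Let $B_r=B(x_0,r)$, let $B=B_R$ have volume $v$, and put
\[
\lambda=\lambda_1(B),\qquad U=u_B,\qquad U_x=u_{B(x)}.
\]
We identify radial functions with their profiles. The function $U$ is radial and Lipschitz, and
\begin{equation}\label{e:ode}
U''+hU'+\lambda U=0\quad\text{on }(0,R],
\end{equation}
with derivatives at $R$ taken from the left. Since $(s^{n-1}U')'=-\lambda s^{n-1}U$, we have $U'<0$ on $(0,R]$. We set $a=-U'(R)>0$.

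We use the following classical facts.
\begin{enumerate}
\item[(F1)] (P\'olya--Szeg\H{o} principle; see \cite{Baernstein,Chavel}.) If $0\leq u\in H^1_0(\Om)$ and $|\Om|=v$, the symmetric decreasing rearrangement $u^*$ belongs to $H^1_0(B)$, is equimeasurable with $u$, and satisfies $\|\na u^*\|\leq\|\na u\|$.
\item[(F2)] Let $0<\rho<R$. Then $\lambda_1(B_\rho)>\lambda$, and there are $p=p(n)>2$ and $C=C(n,\rho)$ such that
\[
\|w\|_{L^p(B_\rho)}\leq C\|w\|_{H^1(B_\rho)},\qquad \int_{\pa B_\rho}w^2\leq C\|w\|_{L^2(B_\rho)}\|w\|_{H^1(B_\rho)}.
\]
\item[(F3)] If $z\in H^1(S^{n-1})$ is orthogonal to $1,\theta_1,\dots,\theta_n$, then $\int|\na_\theta z|^2\geq2n\int z^2$.
\end{enumerate}

\section{Stability near the eigenfunction of the ball}\label{s:local}

In this section we prove the following local estimate. The function $u$ in it need not solve any equation.

\begin{theorem}[Local stability]\label{t:local}
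There are $\rho\in(0,R)$ and $\eta,c>0$, depending only on $n$ and $v$, with the following property. Let $\Om$ be a bounded open set of volume $v$, let $u\in H^1_0(\Om)$ be extended by zero, and put $w=u-U$. Assume that
\begin{gather}
\|w\|\leq\eta,\qquad |u|\leq\eta\ \text{ a.e. in }M\sm B,\label{e:small}\\
\int_{\pa B_\rho}w=0,\qquad\int_{\pa B_\rho}w\,\theta_i=0\quad(i=1,\dots,n).\label{e:orth}
\end{gather}
Then
\[
D(u):=\int_M\big(|\na u|^2-\lambda u^2\big)\geq c\,\big(|\Om\Delta B|^2+\|w\|^2\big).
\]
\end{theorem}

One pointwise identity is used both inside and outside $B_\rho$. For a radial function $A$, expanding the square gives
\begin{equation}\label{e:square}
|\na w|^2-\lambda w^2+\dv(Aw^2\pa_r)=|\na w+Aw\,\pa_r|^2+q[A]\,w^2,
\end{equation}
where $q[A]=A'+hA-A^2-\lambda$.

\subsection{The spectral gap}
Let $A_0=-U''/U'$ on $(0,R]$. By \eqref{e:ode} and its derivative $U'''+hU''+(h'+\lambda)U'=0$,
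\begin{equation}\label{e:A0}
A_0(R)=h(R),\qquad q[A_0]=h'=-\frac{n-1}{s^2}.
\end{equation}
The choice $A=A_0$ in \eqref{e:square} is the one adapted to translations of the ball. The next lemma says that under \eqref{e:orth} it can be lowered by a fixed amount.

\begin{lemma}\label{l:gap}
There is $\gamma=\gamma(n,v)>0$ such that, if $0<\rho<R$ and $\beta\geq A_0(\rho)-2\gamma$, then every $w\in H^1(B_\rho)$ satisfying \eqref{e:orth} obeys
\[
Q(w):=\int_{B_\rho}\big(|\na w|^2-\lambda w^2\big)+\beta\int_{\pa B_\rho}w^2\geq c\,\|w\|_{H^1(B_\rho)}^2,
\]
with $c=c(n,v,\rho,\beta)>0$.
\end{lemma}

\begin{proof}
Both $h$ and $A_0$ are $O(1/r)$ on $(0,R]$. By \eqref{e:A0} we can therefore fix $\gamma>0$ so small that $A_1=A_0-2\gamma$ satisfies
\[
q[A_1]=-\frac{n-1}{s^2}-2\gamma(h-2A_0+2\gamma)\geq-\frac{n}{s^2}\qquad\text{on }(0,R].
\]
Write $w=w_0+z$, where on each sphere $\pa B_r$ the function $w_0$ is the projection of $w$ onto the span of $1,\theta_1,\dots,\theta_n$. This splitting is orthogonal in $L^2(B_\rho)$, in $H^1(B_\rho)$ and in $L^2(\pa B_\rho)$, so $Q(w)=Q(w_0)+Q(z)$. By \eqref{e:orth} we have $w_0\in H^1_0(B_\rho)$, whence
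\[
Q(w_0)\geq\big(\lambda_1(B_\rho)-\lambda\big)\int_{B_\rho}w_0^2.
\]
For $z$, integrate \eqref{e:square} with $A=A_1$ over $B_\rho\sm B_\tau$, keep only the tangential part of the square, and apply (F3) on each sphere:
\[
\int_{B_\rho\sm B_\tau}\big(|\na z|^2-\lambda z^2\big)+A_1(\rho)\int_{\pa B_\rho}z^2-A_1(\tau)\int_{\pa B_\tau}z^2\geq n\int_{B_\rho\sm B_\tau}\frac{z^2}{s^2}.
\]
By (F3), $\int_{B_\rho}z^2/s^2<\infty$, so $\tau^{-1}\int_{\pa B_\tau}z^2\to0$ along some sequence $\tau\to0$. Since $\beta\geq A_1(\rho)$, we get $Q(z)\geq n\int_{B_\rho}z^2/s^2$.

Thus $Q(w)\geq c\int_{B_\rho}w^2$. The trace inequality in (F2) gives $Q(w)\geq\frac12\|w\|^2_{H^1(B_\rho)}-C\int_{B_\rho}w^2$, and these two bounds prove the lemma.
\end{proof}

\subsection{An identity for the deficit}
We now choose two radial functions $A$ and $b$, and then the radius $\rho$. Fix $A\in C^\infty_c((0,r_M))$ with
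\[
A(R)=h(R)-\gamma,
\]
and with $A'(R)$ chosen so that $q:=q[A]$ satisfies $q(R)=2$. On $(0,R]$ put
\[
b=-U'-AU.
\]
Since $U(R)=0$ and $U''(R)=h(R)a$,
\[
b(R)=a,\qquad b'(R)=\big(A(R)-h(R)\big)a=-\gamma a<0.
\]
Continue $b$ to $[R,r_M)$ as a smooth nonincreasing function that has this value and this derivative at $R$ and vanishes near $r_M$. On $[R,r_M)$ define
\[
\ell=b'+(h-A)b,\qquad\text{so that}\qquad \ell(R)=-\gamma a+\gamma a=0.
\]

Let $d=\min\{|r-R|,1\}$. By continuity, and because $A(R)=A_0(R)-\gamma$ and $b'(R)<0$, we can fix $\rho<R$ so close to $R$ that
\begin{equation}\label{e:inner}
A(\rho)\geq A_0(\rho)-2\gamma,\qquad\text{and}\qquad q\geq1,\quad b^2-a^2\geq cd\quad\text{on }[\rho,R].
\end{equation}
On $[R,r_M)$ the functions $q$ and $\ell$ are smooth and bounded, while $b$ is nonnegative and nonincreasing with $b'(R)<0$. Hence
\begin{equation}\label{e:outer}
q\geq1-Cd,\qquad|\ell|\leq Cd,\qquad a^2-b^2\geq cd\qquad\text{on }[R,r_M).
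\end{equation}
From now on $Q$ is the form of Lemma~\ref{l:gap} with this $\rho$ and with $\beta=A(\rho)$.

\begin{lemma}\label{l:identity}
Let $\Om$ be a bounded open set of volume $v$, let $u\in H^1_0(\Om)$, and put $w=u-U$ and $Z=\na u+(Au+b)\pa_r$. Then
\begin{equation}\label{e:identity}
\begin{aligned}
D(u)={}&Q(w)-a^2|B_\rho\sm\Om|+\int_{\Om\sm B_\rho}|Z|^2\\
&+\int_{B\sm B_\rho}qw^2+\int_{B\sm(B_\rho\cup\Om)}(b^2-a^2)\\
&+\int_{\Om\sm B}\big(qu^2+2\ell u+a^2-b^2\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $D(U)=0$ and $\int_B(\na U\cdot\na u-\lambda Uu)=-a\int_{\pa B}u$. Expanding $D(u-U)$ and using $b(R)=a$, we find
\begin{equation}\label{e:expand}
D(u)=D(w)-2a\int_{\pa B}u=D(w)+\int_{M\sm B}\dv(2bu\,\pa_r).
\end{equation}
Integrating \eqref{e:square} over $M\sm B_\rho$ gives
\[
D(w)=Q(w)+\int_{M\sm B_\rho}\big(|\na w+Aw\,\pa_r|^2+qw^2\big).
\]
In $B\sm B_\rho$ we have $\na w+Aw\,\pa_r=Z$, by the definition of $b$. In $M\sm B$ we have $w=u$ and
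\[
|\na u+Au\,\pa_r|^2+\dv(2bu\,\pa_r)=|Z|^2+2\ell u-b^2.
\]
Therefore
\[
D(u)=Q(w)+\int_{B\sm B_\rho}\big(|Z|^2+qw^2\big)+\int_{M\sm B}\big(|Z|^2+qu^2+2\ell u-b^2\big).
\]
Almost everywhere outside $\Om$ both $u$ and $\na u$ vanish, so $|Z|^2=b^2$ there. In particular, the last integrand is zero outside $\Om$. Adding $a^2\big(|\Om\sm B|-|B\sm\Om|\big)=0$ yields \eqref{e:identity}.
\end{proof}

It remains to estimate the three lines of \eqref{e:identity}.

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $E=B_\rho\sm\Om$. On $E$ we have $|w|=U\geq U(\rho)>0$, so $|E|\leq C\|w\|^2\leq C\eta^2$. By H\"older's inequality and (F2),
\[
|E|\leq C\int_Ew^2\leq C|E|^{1-2/p}\|w\|^2_{H^1(B_\rho)}\leq C\eta^{2-4/p}\|w\|_{H^1(B_\rho)}^2.
\]
Lemma~\ref{l:gap} applies by \eqref{e:orth} and \eqref{e:inner}. So, for small $\eta$, the first line of \eqref{e:identity} is at least $c\int_{B_\rho}w^2+|E|$.

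By \eqref{e:inner}, the second line is at least $\int_{B\sm B_\rho}w^2+c\int_{B\sm(B_\rho\cup\Om)}d$.

By \eqref{e:outer} and \eqref{e:small}, the integrand in the third line is at least $u^2+(c-C\eta-C\eta^2)d$. For small $\eta$, that line is therefore at least $\int_{M\sm B}w^2+\frac c2\int_{\Om\sm B}d$.

Adding these bounds and recalling that $d\leq1$, we obtain
\begin{equation}\label{e:weighted}
D(u)\geq c\,\Big(\|w\|^2+\int_{\Om\Delta B}d\Big).
\end{equation}
Finally, there is $C_0\geq v$ such that $|\{d<\tau\}|\leq C_0\tau$ for $0\leq\tau\leq1$. With $\tau=|\Om\Delta B|/(2C_0)\leq1$ this gives
\[
\int_{\Om\Delta B}d\geq\tau\big(|\Om\Delta B|-C_0\tau\big)=\frac{|\Om\Delta B|^2}{4C_0}.\qedhere
\]
\end{proof}

\section{Quantitative stability for the Faber--Krahn inequality}\label{s:global}

We now show that when the deficit is small, a multiple of $u_\Om$ satisfies the hypotheses of Theorem~\ref{t:local} for a suitable pole. Let $\Om$ be a bounded open set of volume $v$, let $u=u_\Om$, and suppose that
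\begin{equation}\label{e:eps}
\lambda_1(\Om)\leq\Lambda:=\lambda+\e
\end{equation}
for a small $\e>0$. We write $o(1)$ for a quantity whose absolute value is bounded by a function of $\e,n,v$ that tends to zero with $\e$.

\subsection{A mean value inequality}
Let $\sigma<R$ be the radius for which $\lambda_1(B_\sigma)=\Lambda$. Let $\Phi$ be the first eigenfunction of $B_\sigma$, normalized by $\Phi(0)=1$ and extended by zero. By continuous dependence of the regular solution of \eqref{e:ode} on $\lambda$,
\begin{equation}\label{e:Phi}
\Phi=U/U(0)+o(1)\qquad\text{uniformly.}
\end{equation}
The following lemma is the classical mean value inequality for subsolutions of the Helmholtz equation.

\begin{lemma}\label{l:mean}
For every $x\in\Om$ and $0<r<R$,
\[
m(r):=\fint_{\pa B(x,r)}u\geq u(x)\Phi(r).
\]
\end{lemma}

\begin{proof}
Let $0\leq\varphi\in C_c^\infty(M)$. Test the equation for $u$ with $\varphi\min\{ku,1\}\in H^1_0(\Om)$, discard the nonnegative term containing $\varphi|\na u|^2$, and let $k\to\infty$. This gives $\int\na u\cdot\na\varphi\leq\Lambda\int u\varphi$. Taking $\varphi$ radial about $x$, we see that $m\in H^1_{\rm loc}((0,R))$ satisfies $(s^{n-1}m')'+\Lambda s^{n-1}m\geq0$ in distributions. Hence
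\[
W=s^{n-1}(m'\Phi-m\Phi')
\]
is nondecreasing on $(0,\sigma)$. Since $u$ is smooth near $x$, we have $W(0^+)=0$. Thus $W\geq0$, so $m/\Phi$ is nondecreasing on $(0,\sigma)$, and its limit at $0$ is $u(x)$. For $r\geq\sigma$ the claim is just $m\geq0$.
\end{proof}

Qualitative stability follows by applying Lemma~\ref{l:mean} where $u$ is largest.

\begin{lemma}\label{l:qual}
There is $x\in M$ with $\|u-U_x\|=o(1)$.
\end{lemma}

\begin{proof}
Let $\alpha=\int u^*U\in[0,1]$, and let $\lambda_2>\lambda$ be the second Dirichlet eigenvalue of $B$. By (F1),
\[
\lambda+\e\geq\|\na u^*\|^2\geq\lambda\alpha^2+\lambda_2(1-\alpha^2),
\]
so $\|u^*-U\|^2=2(1-\alpha)\leq C\e$. Since $U$ is continuous, $u^*$ must exceed $U(0)-o(1)$ on a set of positive measure. By equimeasurability there is $x\in\Om$ with $u(x)\geq U(0)-o(1)$. Now Lemma~\ref{l:mean} and \eqref{e:Phi} give
\[
\int_Mu\,U_x\geq u(x)\int_M\Phi\,U\geq1-o(1),
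\]
and $\|u-U_x\|^2=2-2\int u\,U_x$.
\end{proof}

\subsection{The choice of the ball}
Let $\rho$ be the radius from Theorem~\ref{t:local}. We take as our pole the center of a ball of radius $\rho$ on which $u$ has the largest integral.

\begin{proposition}\label{p:center}
For small $\e$ there are a pole $x_0\in M$ and a number $t=1+o(1)$ such that $w=tu-U$ satisfies \eqref{e:orth}, and
\[
\|w\|=o(1),\qquad\sup_{M\sm B}u=o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the pole.} With $x$ as in Lemma~\ref{l:qual}, set
\[
I(y)=\int_{B(y,\rho)}u,\qquad I_0(y)=\int_{B(y,\rho)}U_x.
\]
Both are continuous with compact support, and $\sup|I-I_0|=o(1)$. The function $I_0$ is a fixed function of $\operatorname{dist}(x,y)$. It attains its maximum only at $y=x$, because $B(x,\rho)=\{U_x>U(\rho)\}$. So if $x_0$ is a maximum point of $I$, then $\operatorname{dist}(x,x_0)=o(1)$. Taking $x_0$ as the pole, we have
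\begin{equation}\label{e:close}
\|u-U\|=o(1).
\end{equation}

Given $e\in T_{x_0}M$, let $X$ be a Killing field with $X(x_0)=e$. Then $\dv X=0$. Moreover $X\cdot\pa_r=e\cdot\theta$, since the inner product of a Killing field with the velocity of a geodesic is constant. The flow of $X$ consists of isometries, and differentiating $I$ along it at the maximum point gives
\[
0=\int_{B_\rho}X\cdot\na u=\int_{\pa B_\rho}u\,(e\cdot\theta).
\]
As $U$ is radial, the second condition in \eqref{e:orth} holds for every $t$.

\emph{Step 2: the multiple.} The function $u-U$ is bounded in $H^1$, so \eqref{e:close} and (F2) give $\fint_{\pa B_\rho}u=U(\rho)+o(1)$. Put $t=U(\rho)/\fint_{\pa B_\rho}u$. Then $t=1+o(1)$, the first condition in \eqref{e:orth} holds, and $\|w\|=o(1)$.

\emph{Step 3: the uniform bound.} Let $y\in\Om\sm B$ and $0<\tau\leq R/2$. By \eqref{e:Phi}, $\Phi\geq c$ on $[0,R/2]$. Since $U$ is Lipschitz and $U(y)=0$, Lemma~\ref{l:mean} gives
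\[
c\,u(y)\leq\fint_{B(y,\tau)}u\leq C\tau+|B_\tau|^{-1/2}\|u-U\|.
\]
By \eqref{e:close}, the right side is as small as we wish if first $\tau$ and then $\e$ are small.
\end{proof}

We can now put the two steps together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\delta=\lambda_1(\Om)-\lambda$. Fix $\e=\e(n,v)>0$ so small that, under \eqref{e:eps}, Proposition~\ref{p:center} gives $0<t\leq2$ and $tu$ satisfies \eqref{e:small}. The infimum in \eqref{e:main} is at most $4v^2+2$, so there is nothing to prove if $\delta>\e$. If $\delta\leq\e$, Theorem~\ref{t:local} applied to $tu$ gives
\[
4\delta\geq t^2\delta=D(tu)\geq c\,\big(|\Om\Delta B|^2+\|tu-U\|^2\big).
\]
Since $\|u\|=\|U\|=1$, we have $|t-1|\leq\|tu-U\|$, and therefore $\|u-U\|\leq2\|tu-U\|$. This proves \eqref{e:main}.
\end{proof}

\begin{remark}[The distance between the gradients]
It is shown in \cite[Section 1.1]{AKN} that \eqref{e:main} fails with the $H^1$ distance between the eigenfunctions, and it is asked there whether some other power works. Apply \eqref{e:expand} with $u=u_\Om$ and $w=u_\Om-u_B$. The divergence there is bounded by $C(|\na w|+|w|)$ and vanishes a.e. outside $\Om$. Young's inequality gives $\|\na w\|^2\leq C(\delta+\|w\|^2+|\Om\sm B|)$. Hence, for an optimal ball in \eqref{e:main},
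\[
\int_M|\na u_\Om-\na u_B|^2\leq C\big(\delta+\sqrt\delta\,\big).
\]
\end{remark}

\end{document}
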